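\documentclass[nofootinbib,twocolumn]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\hat{H}}
\newcommand{\lp}{\ell_p}
\newtheorem{result}{Result}

\begin{document}

\title{Uniqueness of loop quantum cosmology dynamics without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivations of the Hamiltonian constraint of loop quantum cosmology from diffeomorphism covariance assume that it has as few terms as possible. We replace this assumption by a property of the Wheeler--DeWitt equation: oscillating and exponentially growing modes never occur at the same matter density. Among covariant constraints with any finite, or rapidly converging infinite, set of terms, only the standard one has this property. We also find a sharp bound on the density up to which any constraint can be stable, and a second uniqueness theorem whose stability hypothesis concerns only low densities. For Bianchi I, stability selects the Ashtekar--Wilson-Ewing constraint without assuming either minimality or planar loops.
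\end{abstract}
\maketitle

\section{Introduction}

A postulate can restrict the way a theory is written, or it can restrict the way its solutions behave. Postulates of the second kind teach us more. If a model is singled out by the shortness of its formula, we learn nothing about what would go wrong with a longer one. If it is singled out by its behavior, we learn what every alternative must do differently.

The uniqueness theorems of loop quantum cosmology (LQC) at present use postulates of both kinds. The kinematics is fixed by the holonomy-flux algebra and residual diffeomorphism invariance \cite{ac2012,eht2016}. For the dynamics, following an earlier argument of Corichi and Singh \cite{cs2008}, Engle and Vilensky \cite{ev2019} found all operators $\hh$ on the resulting Hilbert space which
\begin{itemize}
\item are \textit{covariant} under residual diffeomorphisms,
\item are \textit{Hermitian}, and
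\item have the \textit{correct classical limit}, with the Planck length as the only scale.
\end{itemize}
These form an infinite-dimensional family. The `improved dynamics' of Ashtekar, Pawlowski and Singh (APS) \cite{aps2006} is extracted from it by \textit{minimality}, the demand that the number of terms be as small as possible. In the Bianchi I model \cite{ev2018}, the constraint of Ashtekar and Wilson-Ewing (AW) \cite{aw2009} is obtained from minimality together with a restriction to planar loops. The program has since been extended to the Schwarzschild interior \cite{bde2024}. The freedom which minimality discards is physically significant \cite{ydm2009,adlp2018,apr2023}.

In this paper we remove minimality. In its place we use
\begin{itemize}
\item \textit{stability}: at any matter density at which the constraint has an oscillating mode, it has no exponentially growing mode.
\end{itemize}
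The constraint may have any number of terms, with incommensurate shifts. If there are infinitely many, we ask that they decay fast enough for $\hh$ to act on all exponential modes. We prove the following.
\begin{enumerate}
\item Stability selects the APS constraint, up to its one length parameter.
\item Any other constraint loses stability below the critical density of the APS constraint with the same largest shift. An exact sum rule gives the deficit.
\item Stability at arbitrarily low densities suffices for uniqueness, if one also asks for time reversal invariance and for the Friedmann equation on every low-density branch. Without time reversal, exactly one more parameter appears.
\item In Bianchi I, stability under evolution in the lengths, areas and volume of the fiducial cell selects the AW constraint. Planarity of the loops follows.
\end{enumerate}

The idea of using stability to choose among quantizations is due to Bojowald and Date \cite{bd2004}. They required the characteristic roots of the difference equation to have unit modulus, and in anisotropic models they proposed to impose this for each interpretation of the equation as an evolution. Such tests have been applied to particular constraints: to spin one holonomies in \cite{vandersloot2005}, to Bianchi I in \cite{ns2009}, and to two modified isotropic models, with a cosmological constant, in \cite{ss2019}. To our knowledge it has not been shown before that a stability condition determines the constraint within the whole covariant family. A different way of reducing the ambiguities, based on an $SL(2,\R)$ symmetry of the model with a massless scalar field, is developed in \cite{bl2019}.

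What makes a classification possible is that the constraint is encoded in one entire function, and stability says that this function takes an interval of values only on the real axis. Such functions are familiar from the spectral theory of Hill's equation, and we borrow the representation of them due to Marchenko and Ostrovskii \cite{mo1975,ey2012}. Our first result corresponds to the classical fact that a Hill discriminant with no gaps is a cosine. For the third we borrow a differential expression of Bank and Laine \cite{bl1982,langley2020}. We derive what we need of both.

Stability is an additional physical requirement. It does not follow from the three criteria above, and it counts every solution of the constraint, normalizable or not. In the last section we show by example what survives when it, or any of our other hypotheses, is dropped.

\section{Background}

We use the conventions of \cite{ev2019}. The phase space of the flat isotropic model has coordinates $v$, the signed physical volume of a fiducial cell, and $b$, with $\{b,v\}=\kappa\gamma/2$. Here $\kappa=8\pi G$ and $\gamma$ is the Barbero-Immirzi parameter. With lapse $|v|^n$, where we take $n>-1$, the gravitational constraint is
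\begin{align*}
H=-\frac{3}{\kappa\gamma^2}|v|^{n+1}b^2 .
\end{align*}
Set $\nu:=2v/(\kappa\gamma\hbar)$. Kinematical states are square summable functions of $\nu\in\R$, on which
\begin{align*}
\big(\widehat{e^{iAb}}\psi\big)(\nu)=\psi(\nu-A).
\end{align*}

Our starting point is the classification in \cite{ev2019}, before minimality is imposed. It states that the three criteria listed above lead to
\begin{align}
\label{eq:class}
\begin{split}
\hh=-\frac{3}{\kappa\gamma^2}\sum_A \widehat{e^{iAb/2}}
&\big(\re f_A+i\sgn(\hat v)\im f_A\big)\\
&\times|\hat v|^{n+1}\,\widehat{e^{iAb/2}},
\end{split}
\end{align}
where $A$ runs over a countable set of real numbers, $f_{-A}=\overline{f_A}$, and the function
\begin{align}
\label{eq:symbol}
F(z):=\sum_A f_A e^{iAz}
\end{align}
satisfies
\begin{align}
\label{eq:classical}
F(0)=F'(0)=0,\qquad F''(0)=2 .
\end{align}
We call $F$ the \textit{symbol} of $\hh$. It is real on the real axis, and it determines $\hh$. For $v>0$ the classical analogue of $\hh$ is $H$ with $b^2$ replaced by $F(b)$. The form \eqref{eq:class} corresponds to Weyl ordering in the covariance condition. Other orderings lead to the same symbols at large volume \cite{ev2019}.

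The minimal constraint has the symbol
\begin{align}
\label{eq:aps}
F(z)=\frac{\sin^2\lambda z}{\lambda^2},\qquad \lambda>0 ,
\end{align}
and we call it the APS constraint with parameter $\lambda$. The choice in \cite{aps2006} is $n=0$ and $\lambda^2=\Delta\lp^2$, the area gap.

Throughout we assume that $\hh$ is \textit{quasilocal}, meaning that
\begin{align}
\label{eq:ql}
\sum_A |f_A|\,e^{R|A|}<\infty\quad\text{for all }R>0 .
\end{align}
This is the condition for $\hh$ to act on every exponential function of $\nu$ by an absolutely convergent sum. It holds for every finite sum. It makes $F$ an entire function, bounded on each horizontal strip. The \textit{range} of $\hh$ is
\begin{align*}
W:=\sup\{|A|: f_A\neq0\},
\end{align*}
which we do not assume to be finite.

\section{Selection of the Isotropic Constraint}
\label{sec:iso}

\subsection{Modes and stability}

Couple the model to matter of constant energy density $\rho$, so that the constraint equation is $(\hh+\rho|\hat v|^{n+1})\psi=0$. Define $r:=\kappa\gamma^2\rho/3$, which we also call the density. For $\nu>0$ the equation reads
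\begin{align}
\label{eq:exact}
\sum_A f_A\left|1-\frac{A}{2\nu}\right|^{n+1}\psi(\nu-A)=r\,\psi(\nu),
\end{align}
with $f_A$ conjugated in any term having $A>2\nu$.

The cell is an infrared regulator. To remove it, write $\nu=\nu_0+\xi$, regard $\psi$ as a function of $\xi$, and let $\nu_0\to\infty$. For exponentially bounded $\psi$, dominated convergence and \eqref{eq:ql} give
\begin{align*}
\sum_A f_A\,\psi(\xi-A)=r\,\psi(\xi).
\end{align*}
The lapse has dropped out. The mode $e^{-iz\xi}$ solves this equation exactly when
\begin{align}
\label{eq:disp}
F(z)=r .
\end{align}
A real root gives an oscillating mode, describing a universe with $b=z$. Non-real roots come in conjugate pairs, and the one with $\im z>0$ gives a mode which grows exponentially with the volume. We say that $F$ is \textit{stable at} $r$ if \eqref{eq:disp} has no non-real root.

The Wheeler--DeWitt equation has $F(z)=z^2$. For $r\geq0$ its roots are real. For $r<0$ neither root is real, which expresses the fact that negative densities are classically forbidden. Thus growing modes occur only at densities which the theory forbids. We require the same of $\hh$:
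\begin{itemize}
\item[(S)] $F$ is stable at every $r\in F(\R)$.
\end{itemize}

If (S) fails, an arbitrarily small admixture of a growing mode eventually dominates an oscillating solution evolved in the volume. Removing the regulator makes this worse. Expansion by a fixed factor changes $\nu$ by an amount proportional to the volume of the cell, so the amplification diverges exponentially with the size of the cell. In section \ref{sec:role} we exhibit this growth in exact solutions of \eqref{eq:exact}.

\subsection{Stability on an interval}
\label{sec:interval}

In this subsection $F$ is any non-constant series \eqref{eq:symbol} which is real on $\R$ and satisfies \eqref{eq:ql}. We do not use \eqref{eq:classical}. Suppose that $F$ is stable at each point of a bounded interval $(r_1,r_2)$, and let $L:=r_2-r_1>0$. Write $z=x+iy$.

The image under $F$ of the half-plane $y>0$ is an open set which misses $(r_1,r_2)$. It therefore misses $[r_1,r_2]$. For any $z$, the equation
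\begin{align}
\label{eq:theta}
F(z)=r_1+L\sin^2\theta
\end{align}
determines $\theta\in\mathbb{C}$ up to sign and multiples of $\pi$. Hence
\begin{align*}
u(z):=|\im\theta|
\end{align*}
is well defined, with $u(\bar z)=u(z)$. It is continuous, since $\sin^2$ is an open map onto $\mathbb{C}$, and it vanishes exactly where $F(z)\in[r_1,r_2]$. For $y>0$ we thus have $\im\theta\neq0$. The derivative of $\sin^2\theta$ is then non-zero, so $\theta$ can be chosen locally holomorphic in $z$. It follows that $u$ is positive and harmonic in the upper half-plane.

From $|\sin\theta|^2=\sin^2(\re\theta)+\sinh^2(\im\theta)$ we get
\begin{align}
\label{eq:sandwich}
L\sinh^2u\leq|F-r_1|\leq L\cosh^2u .
\end{align}
Since $F$ is bounded on $\R$, so is $u$, say by $U$.

A non-negative harmonic function on the upper half-plane which is continuous up to the boundary equals the Poisson integral of its boundary values plus a non-negative multiple of $y$ \cite{koosis}. So, for some $\tau\geq0$ and all $y>0$,
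\begin{align}
\label{eq:poisson}
u(x+iy)=\tau y+\frac{y}{\pi}\int_\R\frac{u(t)\,dt}{(x-t)^2+y^2}.
\end{align}
In particular, on the whole plane,
\begin{align}
\label{eq:ubound}
\tau|y|\leq u(x+iy)\leq\tau|y|+U .
\end{align}

We now identify $\tau$. The series \eqref{eq:symbol} converges uniformly on horizontal lines, so for every $y$
\begin{align*}
f_A=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^{T}F(x+iy)\,e^{-iA(x+iy)}dx .
\end{align*}
By \eqref{eq:sandwich} and \eqref{eq:ubound},
\begin{align*}
|f_A|\leq e^{Ay}\left(|r_1|+L\cosh^2(\tau|y|+U)\right).
\end{align*}
Letting $y\to-\sgn(A)\infty$ shows that $f_A=0$ for $|A|>2\tau$. Thus $W\leq2\tau$. Conversely, $|F|\leq e^{W|y|}\sum_A|f_A|$ while $|F-r_1|\geq L\sinh^2\tau y$, so $2\tau\leq W$. Therefore
\begin{align}
\label{eq:range}
W=2\tau ,
\end{align}
and $\tau>0$ because $F$ is not constant. Stability on any interval, however short, thus forces the range to be finite.

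\subsection{Uniqueness}
\label{sec:unique}

Now impose (S), still without \eqref{eq:classical}. We may then take $r_1=\inf_\R F$ and $r_2=\sup_\R F$. With this choice $u$ vanishes on $\R$, and \eqref{eq:poisson} gives $u=\tau y$ for $y>0$.

On a small disc in the upper half-plane, choose a holomorphic solution $\theta(z)$ of \eqref{eq:theta} with $\im\theta>0$. Then $\theta(z)-\tau z$ is holomorphic and real, so it is a real constant $\varphi$. By analytic continuation,
\begin{align}
\label{eq:single}
F(z)=r_1+L\sin^2(\tau z+\varphi)
\end{align}
for all $z$. Conversely, each such function satisfies (S), because $\sin^2\theta\in[0,1]$ only for real $\theta$. So a non-constant quasilocal series satisfies (S) \textit{if and only if it has exactly one positive frequency}.

Finally impose \eqref{eq:classical}. The origin must be a minimum of \eqref{eq:single}, so $\sin\varphi=0$. The remaining conditions give $r_1=0$ and $L\tau^2=1$. We have proved:

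\begin{result}
\label{res:main}
A quasilocal constraint \eqref{eq:class} with the classical limit \eqref{eq:classical} satisfies {\rm(S)} if and only if it is the APS constraint for some $\lambda>0$.
\end{result}

This is the conclusion of \cite{ev2019}, with the number of terms now derived.

\subsection{The largest stable density}

We next ask how close the other constraints can come to satisfying (S). From here on \eqref{eq:classical} is assumed. Let $r_*$ be the supremum of those $s\geq0$ for which $F$ is stable throughout $(0,s)$. Suppose $r_*>0$, and apply section \ref{sec:interval} to the interval $(0,s)$, for any finite $s$ with $0<s\leq r_*$.

Near the origin $F=z^2(1+O(z))$, so \eqref{eq:theta} has a solution $\theta=z/\sqrt{s}+O(z^2)$. Hence $u(iy)/y\to1/\sqrt{s}$ as $y\to0^+$. Set $x=0$ in \eqref{eq:poisson}, divide by $y$, and let $y\to0^+$. Monotone convergence and \eqref{eq:range} yield the sum rule
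\begin{align}
\label{eq:sumrule}
\frac{1}{\sqrt{s}}=\frac{W}{2}+\frac{1}{\pi}\int_\R\frac{u(t)}{t^2}\,dt .
\end{align}
The integrand is non-negative, and it is non-zero precisely at those real $b=t$ for which $F$ lies outside $[0,s]$.

It follows that $s\leq4/W^2$. So $r_*$ is finite and we may take $s=r_*$. If $r_*=4/W^2$, then the continuous function $u$ vanishes on $\R$, and the argument of section \ref{sec:unique} gives \eqref{eq:aps}. Conversely, \eqref{eq:aps} has $W=2\lambda$ and $r_*=1/\lambda^2$.

There is a complementary bound on the width $D:=\sup_\R F-\inf_\R F$ of the interval of allowed densities. Let $h$ be entire, of exponential type at most $W$, and bounded on $\R$. Bernstein's inequality states that $|h'(x)|\leq W\sup_\R|h|$, and that equality at a real point is possible only if $h$ is a linear combination of $e^{\pm iWz}$ \cite{boas}. Apply it to $F'$, and then to $F$ minus the midpoint of $F(\R)$:
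\begin{align*}
2=F''(0)\leq W\sup_\R|F'|\leq\tfrac12W^2D .
\end{align*}
If $D=4/W^2$, the first inequality is an equality. Then $F'$ is a combination of $e^{\pm iWz}$, and \eqref{eq:classical} again gives \eqref{eq:aps}. Together these arguments prove:

\begin{result}
\label{res:bound}
For a quasilocal constraint with the classical limit \eqref{eq:classical}, $W=\infty$ implies $r_*=0$. If $W=2\lambda$ is finite, then
\begin{align*}
r_*\leq\frac{1}{\lambda^2}\leq D .
\end{align*}
Each inequality is an equality if and only if the constraint is the APS constraint with parameter $\lambda$.
\end{result}

This also fixes the parameter. Suppose that $\hh$ contains at least one shift $|A|\geq2\sqrt{\Delta}\,\lp$, the size associated in \cite{aps2006} with a loop of minimal area. Suppose also that it is stable at all positive densities below the usual critical density $\rho_c=3/(\kappa\gamma^2\Delta\lp^2)$. Then
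\begin{align*}
r_*\geq\frac{1}{\Delta\lp^2}\geq\frac{4}{W^2}\geq r_* ,
\end{align*}
so $\hh$ is the APS constraint with $\lambda^2=\Delta\lp^2$.

\subsection{Selection at low density}
\label{sec:low}

Condition (S) refers to all allowed densities, including Planckian ones, where one may not wish to be guided by the Wheeler--DeWitt equation. We now show that low densities suffice. Replace (S) by
\begin{itemize}
\item[(L1)] Either $r_*>0$, or $\hh$ has finitely many terms and is stable at $r=0$.
\end{itemize}
For commensurate shifts, the second alternative is the local stability condition of \cite{bd2004}.

With unit lapse and $v>0$, the classical analogue of $\hh$ gives the Hubble rate $\dot v/(3v)=F'(b)/(2\gamma)$. Since $F(b)=r$ on the constraint surface, the Friedmann equation is equivalent to $F'^2=4F$. Condition \eqref{eq:classical} ensures that it holds in the limit $b\to0$.

However, the density also tends to zero at every other real zero $z_0$ of $F$, and the geometry does not distinguish $b=0$ among these. Indeed, multiplication by $e^{iz_0\nu}$ is unitary, commutes with $\hat v$, and translates the symbol by $z_0$. We therefore ask for the classical limit on every branch:
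\begin{itemize}
\item[(L2)] $F'^2/(4F)\to1$ at every real zero of $F$.
\end{itemize}
The ratio diverges at a simple zero and tends to $F''(z_0)/2$ at a multiple zero $z_0$. So (L2) says that every real zero is double, with $F''=2$. A simple zero is a de Sitter solution in vacuum. A multiple zero with $F''\neq2$ is a branch with the wrong Newton constant.

Assume (L1) and (L2). Under either alternative in (L1), all zeros of $F$ are real, $W$ is finite, and there are positive constants $c_1,c_2,Y$ such that
\begin{align}
\label{eq:twosided}
\begin{split}
|F(z)|&\leq c_2e^{W|y|}\quad\text{for all }z,\\
|F(z)|&\geq c_1e^{W|y|}\quad\text{for }|y|\geq Y .
\end{split}
\end{align}
For $r_*>0$ this follows from section \ref{sec:interval}, using \eqref{eq:sandwich}, \eqref{eq:ubound} and \eqref{eq:range}. For a finite sum, the lower bound holds because one of the terms with $|A|=W$ dominates at large $|y|$.

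All zeros of $F$ are double, so $F=g^2$ for an entire function $g$, which we normalize by $g'(0)=1$. It is real on $\R$ near the origin, hence on all of $\R$. At each of its zeros, $g'^2=F''/2=1$. Following \cite{bl1982}, consider
\begin{align*}
Q:=\frac{g'^2-1-2gg''}{g^2}.
\end{align*}
The numerator vanishes at each zero of $g$, and so does its derivative, which is $-2gg'''$. Hence $Q$ is entire.

We claim that $Q$ is bounded. By \eqref{eq:twosided} and Cauchy's estimates on unit discs, $g$, $g'$ and $g''$ are all $O(e^{W|y|/2})$. The lower bound in \eqref{eq:twosided} then shows that $Q$ is bounded for $|y|\geq Y$.

Suppose that $|Q(x_k+iy_k)|\to\infty$ along a sequence with $|y_k|\leq Y$. The translates $g_k(\zeta):=g(x_k+\zeta)$ are uniformly bounded on compact sets. By Montel's theorem a subsequence converges locally uniformly, with all derivatives, to an entire function $g_\infty$. This limit is not identically zero, since $|g_k(iY)|^2\geq c_1$. Choose a circle $|\zeta|=R>Y$ on which $g_\infty$ has no zero. Along the subsequence, $Q(x_k+\zeta)$ is uniformly bounded on this circle. By the maximum principle it is also bounded at $\zeta=iy_k$, a contradiction.

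By Liouville's theorem $Q$ is thus a constant, and it is real. Differentiating $g'^2-1-2gg''=Qg^2$ gives
\begin{align*}
g'''=-Qg' .
\end{align*}
Since $g$ is non-constant and bounded on $\R$, we must have $Q=\lambda^2>0$. With $g(0)=0$ and $g'(0)=1$ we obtain
\begin{align}
\label{eq:beta}
F(z)=\frac{\big(\sin\lambda z+\beta(1-\cos\lambda z)\big)^2}{\lambda^2},\qquad\beta\in\R .
\end{align}

Conversely, for \eqref{eq:beta} one has
\begin{align*}
\lambda g=\beta+\sqrt{1+\beta^2}\,\sin(\lambda z-\arctan\beta).
\end{align*}
The equations $g=\pm\sqrt r$ therefore have only real roots when $\lambda\sqrt r\leq\sqrt{1+\beta^2}-|\beta|$, which gives (L1). Also $g'^2=1+2\beta\lambda g-\lambda^2g^2$, which gives (L2).

Time reversal, $(b,v)\mapsto(-b,v)$, acts by complex conjugation of $\psi(\nu)$. It leaves $\hh$ invariant exactly when the $f_A$ are real, that is, when $F$ is even. Since \eqref{eq:beta} expands as $z^2+\beta\lambda z^3+O(z^4)$, this requires $\beta=0$. We have proved:

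\begin{result}
\label{res:low}
A quasilocal constraint with the classical limit \eqref{eq:classical} satisfies {\rm(L1)} and {\rm(L2)} if and only if its symbol is \eqref{eq:beta}. The only such constraints invariant under time reversal are the APS constraints.
\end{result}

Every other time reversal invariant quasilocal constraint therefore has growing modes at arbitrarily low density, or a de Sitter vacuum, or a branch with the wrong Newton constant.

\section{Selection of the Bianchi I Constraint}

The Bianchi I phase space has coordinates $c_k,p_k$, $k=1,2,3$, with $\{c_j,p_k\}=\kappa\gamma\delta_{jk}$. The cell has face areas $|p_k|$, volume $v=|p_1p_2p_3|^{1/2}$, and edge lengths $v/|p_k|$. The combinations $b_k:=p_kc_k/v$ (no sum) are invariant under all dilations.

Before minimality and planarity are imposed, the criteria of \cite{ev2018} lead to constraints with classical analogue $-v^{n+1}F(\vec b)/(\kappa\gamma^2)$, where
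\begin{align}
\label{eq:bianchi}
F(\vec b)=\sum_{\vec A}f_{\vec A}\,e^{i\vec A\cdot\vec b}
=\sum_{j<k}b_jb_k+O(|\vec b|^3)
\end{align}
is real and symmetric under permutations of the $b_k$. We again assume \eqref{eq:ql}. We will determine $F$. The passage from $F$ to an operator is as in \cite{ev2018}, where it is fixed to leading and subleading order in $\hbar$.

The exponential $e^{i\vec A\cdot\vec b}$ is quantized as the unit time flow of $d\ln|p_k|/ds=\kappa\gamma\hbar A_k/v$. Near a configuration $\vec p^{\,0}$ of volume $v_0$, introduce coordinates
\begin{align*}
\xi_k:=\frac{v_0}{\kappa\gamma\hbar}\ln\frac{p_k}{p_k^0}.
\end{align*}
The flow is $d\xi_k/ds=A_kv_0/v$, which becomes translation by $\vec A$ as $v_0\to\infty$. With the regulator removed, the modes are thus $e^{-i\vec z\cdot\vec\xi}$, with $F(\vec z)=\kappa\gamma^2\rho$.

To speak of growth we must choose a clock. The logarithm of each area, length or volume of the cell is an affine function of $\vec m\cdot\vec\xi$, where, up to permutations,
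\begin{align*}
\vec m=\begin{cases}(1,0,0)&\text{for an area,}\\
(1,1,-1)&\text{for a length,}\\
(1,1,1)&\text{for the volume.}\end{cases}
\end{align*}
A mode is bounded on the surfaces of constant $\vec m\cdot\vec\xi$ exactly when $\vec z=\vec\delta+t\vec m$, with $\vec\delta$ real and $t$ complex. The analogue of (S) is therefore
\begin{itemize}
\item[(S$'$)] For each of these seven clocks and each $\vec\delta\in\R^3$, the function $t\mapsto F(\vec\delta+t\vec m)$ is constant or satisfies (S).
\end{itemize}
The Wheeler--DeWitt symbol has this property, since a real polynomial of degree one or two cannot have both a real and a non-real root. Like (S), the condition allows values of $\vec\delta$ and $\rho$ at which no root is real. It does not assert the absence of all growing modes, which is the question examined in \cite{ns2009}.

Assume (S$'$) and fix one of the clocks. Then
\begin{align*}
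F(\vec\delta+t\vec m)=\sum_\sigma C_\sigma(\vec\delta)e^{i\sigma t},\quad
C_\sigma(\vec\delta):=\!\sum_{\vec A\cdot\vec m=\sigma}\!f_{\vec A}\,e^{i\vec A\cdot\vec\delta},
\end{align*}
is a real quasilocal series in $t$. By section \ref{sec:unique} it has at most one positive frequency. Hence $C_\sigma C_{\sigma'}$ vanishes identically whenever $0<\sigma<\sigma'$. Both factors are analytic in $\vec\delta$, so one of them vanishes identically, and then so do all of its coefficients. Since $f_{-\vec A}=\overline{f_{\vec A}}$, we conclude that \textit{$|\vec A\cdot\vec m|$ takes at most one non-zero value among the shifts $\vec A$ which occur in $F$}.

Apply this first to the three areas. With permutation symmetry it gives a single $\lambda>0$ such that every component of every shift is $0$ or $\pm\lambda$. Up to permutations and overall sign there are then five types of non-zero shift. If one member of a type occurs, all do. The values of $|\vec A\cdot\vec m|/\lambda$ on each type, for the other clocks, are as follows.
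\begin{center}
\begin{tabular}{c|c|c}
$\vec A/\lambda$ & \ length\ \ & \ volume\ \ \\ \hline
$(1,0,0)$ & $1$ & $1$\\
$(1,1,0)$ & $0,2$ & $2$\\
$(1,-1,0)$ & $0,2$ & $0$\\
$(1,1,1)$ & $1$ & $3$\\
$(1,1,-1)$ & $1,3$ & $1$
\end{tabular}
\end{center}

The length clock excludes the type $(1,1,-1)$. It also forbids $(1,0,0)$ or $(1,1,1)$ from occurring together with $(1,\pm1,0)$. The volume clock forbids $(1,0,0)$ and $(1,1,1)$ from occurring together. If either of these occurred alone, the quadratic part of $F$ would be a multiple of $\sum_kb_k^2$ or of $(\sum_kb_k)^2$, contrary to \eqref{eq:bianchi}. Only the types $(1,\pm1,0)$ remain, so every shift lies in a coordinate plane.

Let $f_\pm$ be the coefficients of the shifts $\lambda(1,\pm1,0)$. A transposition takes $(1,-1,0)$ to its negative, so $f_-$ is real. The absence of a linear term in \eqref{eq:bianchi} makes $f_+$ real. The quadratic part of $F$ is
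\begin{align*}
-2\lambda^2\Big[(f_++f_-)\sum_kb_k^2+(f_+-f_-)\sum_{j<k}b_jb_k\Big].
\end{align*}
Comparison with \eqref{eq:bianchi} gives $f_-=-f_+=1/(4\lambda^2)$, and $F(0)=0$ removes the constant term. Thus
\begin{align}
\label{eq:aw}
F(\vec b)=\frac{1}{\lambda^2}\sum_{j<k}\sin\lambda b_j\,\sin\lambda b_k .
\end{align}
Conversely, along the direction of each of the seven clocks, \eqref{eq:aw} has at most one positive frequency, namely $\lambda$ for an area and $2\lambda$ otherwise. So it satisfies (S$'$). We have proved:

\begin{result}
A real, permutation symmetric, quasilocal symbol \eqref{eq:bianchi} satisfies {\rm(S$'$)} if and only if it is the symbol \eqref{eq:aw} of the AW constraint for some $\lambda>0$.
\end{result}

The choice of clocks is part of the hypothesis. Some restriction on them is unavoidable: along $(1,1,0)$, the symbol \eqref{eq:aw} has the two frequencies $\lambda$ and $2\lambda$, so no quasilocal symbol \eqref{eq:bianchi} is stable for every $\vec m$.

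\section{Finite Volume and the Role of the Hypotheses}
\label{sec:role}

We return to the isotropic model. Stability was defined after removing the regulator, and we first check that its failure is already present in the exact equation. Take $n=0$ and finitely many terms. For $\nu>W/2$, equation \eqref{eq:exact} is
\begin{align}
\label{eq:linear}
\sum_Af_A\left(\nu-\tfrac A2\right)\psi(\nu-A)-r\nu\,\psi(\nu)=0 .
\end{align}
Its coefficients are linear in $\nu$, so it can be solved by Laplace's method.

Let $z_0$ be a simple zero of $P:=F-r$. Let $\Gamma$ be a path from $z_0$ along which $\im z$ decreases to $-\infty$, which avoids the other zeros, and which is vertical at its beginning and end. With a continuous branch of the square root, set
\begin{align*}
\psi(\nu):=\int_\Gamma P(z)^{-1/2}e^{-iz\nu}dz .
\end{align*}
Far down the path $|P|$ is comparable to $e^{W|y|}$, so the integral converges for $\nu>-W/2$. The left side of \eqref{eq:linear} becomes
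\begin{align*}
\int_\Gamma\frac{\nu P+\frac i2P'}{P^{1/2}}\,e^{-iz\nu}dz
=i\int_\Gamma\frac{d}{dz}\left(P^{1/2}e^{-iz\nu}\right)dz .
\end{align*}
For $\nu>W/2$ both boundary terms vanish, so $\psi$ is an exact solution there. Near the starting point, $z=z_0-is$ and $P=-iP'(z_0)s+O(s^2)$. The rest of the path gives an exponentially smaller contribution, and Watson's lemma yields
\begin{align*}
|\psi(\nu)|\sim\left(\frac{\pi}{|P'(z_0)|\,\nu}\right)^{1/2}e^{\nu\im z_0},\qquad\nu\to\infty .
\end{align*}

If (S) fails, there is a root with $\im z_0>0$ at some $r\in F(\R)$. A small change of $r$ within the interval $F(\R)$ makes this root simple and keeps it non-real. By Result \ref{res:main}, every finite sum \eqref{eq:class} with $n=0$ and the correct classical limit, other than APS, thus has an exact exponentially growing solution on $\nu>W/2$ at an allowed density. For APS with $0<r<1/\lambda^2$, the two real roots $\pm\lambda^{-1}\arcsin(\lambda\sqrt r)$ give independent solutions on each lattice. The recurrence is of second order, so all of its solutions are $O(\nu^{-1/2})$.

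Finally, we show that none of the hypotheses can simply be omitted. The need for time reversal in Result \ref{res:low} is shown by \eqref{eq:beta}. The following examples are all even and satisfy \eqref{eq:classical}. We set their length scale to one.

The first modified model of \cite{ydm2009}, studied in \cite{adlp2018}, has
\begin{align*}
F=\sin^2z\,\big(1-(1+\gamma^2)\sin^2z\big).
\end{align*}
For $0\leq r\leq1/(4+4\gamma^2)$, both solutions of $F=r$ for $\sin^2z$ lie in $[0,1]$, so (L1) holds. Condition (L2) fails at the simple zeros, which are the known de Sitter branch. Nor is it enough to exclude de Sitter vacua. The symbol $\sin^2z\,(1+2\cos z)^2/9$ has only real double zeros, but at $z=\pi$ its Newton constant is $G/9$.

The second modified model of \cite{ydm2009} has
\begin{align*}
F=4\sin^2(z/2)\big(1+\gamma^2\sin^2(z/2)\big).
\end{align*}
It satisfies (L2). At every $r\geq0$, however, it has a root with $\sin^2(z/2)<0$, so (S) and (L1) fail. One may take the view that growing solutions are harmless because they can be left out of the physical Hilbert space \cite{vandersloot2005}. In \cite{ss2019}, this model is classed as stable by retaining only the roots judged physical. On that view (S) and (L1) would not be imposed, and the example shows that (L2) alone does not give uniqueness. The characterization of APS by $D=1/\lambda^2$ in Result \ref{res:bound} remains available, since it does not refer to growing modes.

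Lastly, \eqref{eq:ql} cannot be weakened to exponential decay at a fixed rate. For $\alpha>0$ let
\begin{align*}
F=\frac{\sin^2z}{1+\alpha\sin^2z}.
\end{align*}
This function is periodic and holomorphic for $\sinh|y|<\alpha^{-1/2}$. For any given $R$, its Fourier coefficients therefore make the sum in \eqref{eq:ql} finite once $\alpha$ is small enough. If $r\in F(\R)=[0,1/(1+\alpha)]$, then $F=r$ is equivalent to $\sin^2z=r/(1-\alpha r)\in[0,1]$, which has only real roots. So this symbol satisfies (S), (L1) and (L2) without being of the form \eqref{eq:aps}.

\end{document}
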